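\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{Linear Structures with Infinitely Many Sources:\\ Uniqueness and Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
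\maketitle

\begin{abstract}
If a random vector is a finite linear mixture of independent sources, then its distribution determines the direction of every non-normal source. This classical theorem is the basis of independent component analysis, and it contains Heyde's characterization of the normal law. We decide whether it extends to infinitely many sources. In general it does not: a planar vector with moments of all orders can have two representations with non-normal sources and without a common direction. Heyde's theorem fails as well, even for coefficients bounded away from zero and infinity. However, both theorems hold for arbitrary convergent series if the characteristic function $\varphi$ of the vector satisfies a log-log integrability condition. This condition is sharp. For a regular function $\omega$, the bound $|\varphi(\xi)|\ge\exp(-C\e^{\omega(|\xi|)})$ guarantees uniqueness if and only if $\int_1^\infty\omega(r)r^{-2}\,dr<\infty$.
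\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}

A random vector $Y$ has a linear structure if it can be written as $\sum_j a_jS_j$ with deterministic vectors $a_j$ and independent real random variables $S_j$, the sources. A basic question is whether the directions of the $a_j$ can be recovered from the distribution of $Y$. For finitely many sources the answer goes back to \cite{Rei50} and \cite{Rao69}; see Chapter~10 of \cite{KLR73}. If a direction occurs in one representation of $Y$ but not in another, then the corresponding source is normal. No moments are needed, and the number of sources may exceed the dimension. The identifiability theory of independent component analysis rests on this fact \citep{Com94,EK04}.

Two well-known characterizations of the normal law are special cases. The Darmois--Skitovich theorem assumes that two linear forms $L_1,L_2$ in independent variables are independent. The theorem of \cite{Hey70} assumes that the conditional distribution of $L_2$ given $L_1$ is symmetric.

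Infinitely many sources occur, for instance, in the finite-dimensional distributions of linear processes. Factor models with an unbounded number of sources are also used in Bayesian statistics \citep{KG07}. The Darmois--Skitovich theorem has long been known for infinite forms when the ratios of the coefficients and their reciprocals are bounded \citep{Ram67}, and \cite{Ibr13} showed that one of the two bounds suffices. Uniqueness theorems for linear processes, such as that of \cite{Che92}, use stationarity and the law of the whole process. As far as we know, it has remained undecided whether the general uniqueness theorem, or Heyde's theorem, holds for infinite series. The classical proof removes the sources one at a time by finite differences, and so it does not carry over.

We show that the answer depends on how small the characteristic function of $Y$ is. After some preparations in Section~\ref{sec:models}, we prove in Section~\ref{sec:unique} that uniqueness holds whenever
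\[
 \int_1^\infty \log^+\Big(\int_{|\xi|\le r}\log\frac1{|\varphi_Y(\xi)|}\,d\xi\Big)\,\frac{dr}{r^2}<\infty .
\]
No assumption is made on the directions or on moments, and $\varphi_Y$ may have zeros. In Section~\ref{sec:counter} we construct counterexamples at every regular subquadratic growth rate of the outer logarithm for which the integral diverges. The threshold comes from Bernstein's problem of weighted polynomial approximation. Section~\ref{sec:heyde} gives the consequences for Heyde's theorem, and Section~\ref{sec:concl} discusses the scope of the results.

\section{Linear Structures}\label{sec:models}
\subsection{Representations}

We write $\varphi_Y$ for the characteristic function of $Y$, and we count constants as normal random variables.

\begin{definition}
A \emph{representation} of an $\R^d$-valued random vector $Y$, $d\ge2$, is an identity
\[
 Y\eqd y_0+\sum_j a_jS_j .
\]
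Here $y_0\in\R^d$, the $a_j$ are finitely or countably many nonzero vectors of which no two are collinear, the $S_j$ are independent real random variables, and the series converges almost surely.
\end{definition}

Put
\[
 \Psi_Y:=-\log|\varphi_Y|\in[0,\infty],\qquad M_Y(r):=\int_{|\xi|\le r}\Psi_Y(\xi)\,d\xi .
\]
Every representation yields an expansion with nonnegative terms,
\begin{equation}\label{eq:ridge}
 \Psi_Y(\xi)=\sum_j\Psi_{S_j}(\ip{a_j}{\xi}),\qquad \xi\in\R^d .
\end{equation}
Our condition on $Y$ is
\begin{equation}\label{eq:L}
 \int_1^\infty\frac{\log^+M_Y(r)}{r^2}\,dr<\infty. \tag{L}
\end{equation}
As $M_Y$ is nondecreasing, \eqref{eq:L} is equivalent to $\sum_{k\ge1}2^{-k}\log^+M_Y(2^k)<\infty$, and it implies that $M_Y$ is finite. In many standard situations $M_Y$ grows at most polynomially.

\begin{proposition}\label{prop:suff}
Condition \eqref{eq:L} holds if $Y$ is a finite sum of independent vectors, each of which
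\begin{enumerate}
\item[(i)] is infinitely divisible, or
\item[(ii)] takes values in $[0,\infty)^d$, or
\item[(iii)] has a norm $N$ with $\E\exp(N^\beta)<\infty$ for some $\beta>1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $M_Y$ is additive over independent summands, it suffices to bound it by a polynomial in each case. In case (i), the L\'evy--Khinchin formula gives $\Psi_Y(\xi)\le C(1+|\xi|^2)$.

In case (ii), $\varphi_Y$ is bounded and analytic in each variable in the upper half-plane. Applying the Poisson inequality in one variable after the other, we get
\[
 \int_{\R^d}\Psi_Y(\xi)\prod_{k=1}^d\frac{d\xi_k}{\pi(1+\xi_k^2)}\le-\log\E\,\e^{-Y_1-\dots-Y_d}<\infty .
\]

In case (iii), let $Y'$ be an independent copy of $Y$, let $|u|=1$, and let $f$ be the characteristic function of $\ip{u}{Y-Y'}$. It is entire. For $r\ge1$ we have $f(ir)\ge1$, and $\log|f|\le Cr^q$ on the strip $0\le\operatorname{Im}z\le2r$, where $q=\beta/(\beta-1)$ and $C$ does not depend on $u$. The harmonic measure of this strip at $ir$ has density at least $c/r$ on $[-r,r]$. Hence the Poisson inequality gives $\int_{-r}^r\Psi_Y(xu)\,dx\le C'r^{q+1}$. Integration over $u$ shows that $M_Y(r)=O(r^{d+q})$.
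\end{proof}

\subsection{Auxiliary Results}

We use Cram\'er's theorem, by which independent summands of a normal variable are normal, and two further classical results. The first is Ostrovskii's extension of a theorem of Marcinkiewicz; see Chapter~II of \cite{LO77} and \cite{Ost83}.

\begin{theorem}[Ostrovskii]\label{th:ost}
Let $g$ be an entire function of exponential type zero, i.e.\ $\log^+\max_{|z|\le r}|g(z)|=o(r)$. If $\e^{-g}$ is a characteristic function, then it is that of a normal law.
\end{theorem}

The second is due to \cite{IK37} and \cite{Car51}; see also Chapter~VI of \cite{Koo88}.

\begin{theorem}[Weighted approximation]\label{th:bern}
Let $W\ge1$ be continuous and even. Suppose that $\log W(\e^x)$ is convex for large $x$ and that $\int_1^\infty t^{-2}\log W(t)\,dt=\infty$. Then for every $\eps>0$ and every continuous real function $f$ with $f(t)=o(W(t))$ as $|t|\to\infty$, there is a real polynomial $P$ with $|f-P|\le\eps W$ on $\R$.
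\end{theorem}

\section{Uniqueness of the Directions}\label{sec:unique}

When we compare two representations, we absorb scalars into the sources so that collinear vectors are equal.

\begin{theorem}\label{th:unique}
Suppose that $Y$ satisfies \eqref{eq:L} and has the representations
\[
 Y\eqd y_0+\sum_j a_jS_j\eqd y_0'+\sum_k b_kT_k .
\]
\begin{enumerate}
\item[(i)] If $a_j$ is not collinear with any $b_k$, then $S_j$ is normal.
\item[(ii)] If $a_j=b_k$, then $|\varphi_{S_j}|=|\varphi_{T_k}|\,\e^{-g}$ on $\R$ for an entire function $g$ of exponential type zero.
\end{enumerate}
\end{theorem}

In place of finite differences, we use Fourier analysis in the angle to isolate one direction. The angular Fourier coefficients turn out to be polynomials. This fact is dual to the moment conditions for the Radon transform \citep{Lud66}. The Poisson estimate in Step~4 is the standard one from Bernstein's problem.

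\begin{proof}
\textbf{Step 1: Reduction to $d=2$.}
Let $(v_1,v_2)$ be a uniformly distributed orthonormal pair in $\R^d$, and let $\Pi x:=(\ip{v_1}{x},\ip{v_2}{x})$. For each value of $\Pi$ we have $\Psi_{\Pi Y}(s,t)=\Psi_Y(sv_1+tv_2)$. Since $\Psi_Y$ is bounded near the origin, averaging over $\Pi$ gives
\[
 \E\,M_{\Pi Y}(r)=c_d\int_{|\xi|\le r}\Psi_Y(\xi)|\xi|^{2-d}\,d\xi\le C(1+M_Y(r)).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $M_{\Pi Y}(2^k)\le k^2(1+M_Y(2^k))$ for all large $k$. So $\Pi Y$ satisfies \eqref{eq:L} for almost every $\Pi$.

Moreover, almost every $\Pi$ maps the countably many vectors $a_j,b_k$ to nonzero vectors, and non-collinear pairs among them to non-collinear pairs. It therefore suffices to treat $d=2$.

\smallskip
\textbf{Step 2: A common majorant.}
Let $u_\theta:=(\cos\theta,\sin\theta)$. After rescaling the sources, all vectors in the two representations have the form $u_\theta$ with $\theta$ in a countable set $\Theta\subset[0,\pi)$. Put $\psi_\theta:=\Psi_{S_j}$ if $a_j=u_\theta$, and $\psi_\theta:=0$ if there is no such $j$. Define $\chi_\theta$ in the same way from the second representation. These functions are even and nonnegative. Let $G:=\sum_\theta(\psi_\theta+\chi_\theta)$.

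For $r\ge1$, the rectangle $\{|\ip{u_\theta}{\xi}|\le r,\ |\ip{u_\theta^\perp}{\xi}|\le1\}$ lies in the disc of radius $2r$. Hence
\[
 2\int_{-r}^r\psi_\theta(p)\,dp\le\int_{|\xi|\le2r}\psi_\theta(\ip{u_\theta}{\xi})\,d\xi ,
\]
and likewise for $\chi_\theta$. Summing over $\theta$ and using \eqref{eq:ridge}, we obtain
\begin{equation}\label{eq:G}
 \int_{-r}^rG(p)\,dp\le M_Y(2r)<\infty,\qquad r\ge1 .
\end{equation}
Thus $g_\theta:=\psi_\theta-\chi_\theta$ is defined almost everywhere, and
\begin{equation}\label{eq:zero}
 \sum_\theta g_\theta(\ip{u_\theta}{\xi})=0
\end{equation}
with absolute convergence in $L^1_{\rm loc}(\R^2)$.

\smallskip
\textbf{Step 3: Polynomials.}
For $m\in\N_0$, let $q_m:=\sum_\theta\e^{2im\theta}g_\theta$, which is even and locally integrable. We claim that $q_m$ agrees almost everywhere with a polynomial.

For $V\in C_c^\infty(\R^2)$, write $RV(\theta,p):=\int V(pu_\theta+\tau u_\theta^\perp)\,d\tau$. Integrating \eqref{eq:zero} against $V$ gives
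\begin{equation}\label{eq:test}
 \sum_\theta\int g_\theta(p)\,RV(\theta,p)\,dp=0 .
\end{equation}
Let $w\in C_c^\infty(\R)$ be even. Then $w(p)=w_0(p^2)$ for some $w_0\in C_c^\infty(\R)$. The function
\[
 V_0(\xi):=-\frac1\pi\int_\R w_0'(|\xi|^2+\sigma^2)\,d\sigma
\]
belongs to $C_c^\infty(\R^2)$, and polar coordinates in $(\tau,\sigma)$ show that $RV_0(\theta,p)=w(p)$.

Since $R\big((\partial_1+i\partial_2)V\big)=\e^{i\theta}\partial_pRV$, the choice $V=(\partial_1+i\partial_2)^{2m}V_0$ in \eqref{eq:test} yields $\int q_m w^{(2m)}=0$. For odd $w$ this holds by parity. So the distributional derivative $q_m^{(2m)}$ vanishes, which proves the claim.

Now fix $\theta_0\in\Theta$ and consider the polynomials
\[
 P_N:=\frac1N\sum_{m=0}^{N-1}\e^{-2im\theta_0}q_m=\sum_\theta k_N(\theta)g_\theta,
 \qquad k_N(\theta):=\frac1N\sum_{m=0}^{N-1}\e^{2im(\theta-\theta_0)} .
\]
We have $|k_N|\le1$, $k_N(\theta_0)=1$, and $k_N(\theta)\to0$ for all other $\theta\in[0,\pi)$. Hence $|P_N|\le G$ almost everywhere, and $P_N\to g_{\theta_0}$ in $L^1_{\rm loc}(\R)$ by dominated convergence.

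\smallskip
\textbf{Step 4: The limit is entire.}
Let $Q_N(z):=\int_0^zP_N$ and $\lambda(x):=\log^+M_Y(2|x|+2)$. By \eqref{eq:G}, $\log|Q_N|\le\lambda$ on $\R$. By \eqref{eq:L},
\[
 \eta(r):=\int_r^\infty\lambda(x)x^{-2}\,dx\to0\qquad\text{as }r\to\infty,
\]
and monotonicity gives $\lambda(r)\le r\eta(r)$.

Let $z$ be non-real with $|z|\le r$. For $|x|>2r$ we have $|x-z|\ge|x|/2$. The Poisson inequality for the polynomial $Q_N$ therefore gives
\[
 \log|Q_N(z)|\le\frac1\pi\int_\R\frac{|\operatorname{Im}z|\,\lambda(x)}{|x-z|^2}\,dx
 \le\lambda(2r)+\frac{8r}\pi\,\eta(2r)\le5r\,\eta(2r).
\]
By Montel's theorem, a subsequence of $(Q_N)$ converges locally uniformly to an entire function $Q$ which obeys the same bound. So $Q$, and by Cauchy's estimate also $g:=Q'$, has exponential type zero.

By Step~3, $g_{\theta_0}=g$ almost everywhere. Since $\e^{-\psi_{\theta_0}}$ and $\e^{-\chi_{\theta_0}}$ are continuous, $\e^{-\psi_{\theta_0}}=\e^{-\chi_{\theta_0}}\e^{-g}$ on all of $\R$. This proves (ii).

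In the situation of (i), we take $u_{\theta_0}=a_j$, so that $\chi_{\theta_0}=0$. Then $\e^{-2g}=|\varphi_{S_j}|^2$ is the characteristic function of the difference of two independent copies of $S_j$. This difference is normal by Theorem~\ref{th:ost}, and so is $S_j$ by Cram\'er's theorem.
\end{proof}

\section{Counterexamples at the Critical Rate}\label{sec:counter}

We call $\omega:[0,\infty)\to[0,\infty)$ \emph{regular} if it is continuous and nondecreasing, $\omega(\e^x)$ is convex for large $x$, and $\omega(r)=o(r^2)$.

\begin{theorem}\label{th:counter}
Let $\omega$ be regular with $\int_1^\infty\omega(r)r^{-2}\,dr=\infty$, and let $A,B$ be disjoint countable dense subsets of $(1,2)$. Then there are independent, symmetric, non-normal random variables $S_c$, $c\in A\cup B$, with summable variances such that
\[
 Y:=\sum_{c\in A}(1,c)\,S_c\ \eqd\ \sum_{c\in B}(1,c)\,S_c .
\]
Moreover, $Y$ has moments of all orders, and for some $C>0$
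\begin{equation}\label{eq:lower}
 |\varphi_Y(\xi)|\ge\exp\big(-C\e^{\omega(|\xi|)}\big)\qquad\text{for all }\xi .
\end{equation}
\end{theorem}

We move a source to a nearby direction, correct the error by further small sources, and repeat. This kind of successive correction goes back to the construction by \cite{Wol21} of a vanishing series of simple fractions. The difficulty here is that every correction has to come from a probability distribution.

\subsection{A Space of Exponents}

Fix $\omega$ as in Theorem~\ref{th:counter}. By convexity, $\omega(r)/\log r$ has a limit, which is infinite because the integral diverges. The weights
\[
 W_k(t):=\exp\big(\omega(|t|/k)/k\big),\qquad k\in\N,
\]
therefore grow faster than any polynomial. They are nonincreasing in $k$, they satisfy $W_{2k}^2\le W_k$, and Theorem~\ref{th:bern} applies to each of them.

Let $\cE$ be the space of even real functions $f\in C^\infty(\R)$ with $f(0)=0$ and
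\[
 \|f\|_k:=\max_{0\le j\le k}\,\sup_{t\in\R}\frac{|f^{(j)}(t)|}{W_k(t)}<\infty\qquad\text{for all }k\in\N .
\]
We equip $\cE$ with the metrizable topology given by this nondecreasing sequence of norms. By the Leibniz rule, $\|f^2\|_k\le2^k\|f\|_{2k}^2$. Let
\[
 \cC:=\{\psi\in\cE:\ \e^{-\psi}\text{ is a non-normal characteristic function}\}.
\]
For example, $\eta(1-\cos t)\in\cC$ for all $\eta>0$. By Cram\'er's theorem, $\cC$ is closed under addition.

\begin{lemma}\label{lem:dense}
The polynomials in $\cE$ are dense in $\cE$.
\end{lemma}
\begin{proof}
Let $f\in\cE$, $k\in\N$ and $\eps>0$. Since $f^{(k)}=O(W_{4k})=o(W_{2k})$, Theorem~\ref{th:bern} provides a polynomial $P$ with $|f^{(k)}-P^{(k)}|\le\eps W_{2k}$. We may choose it so that $P^{(j)}(0)=f^{(j)}(0)$ for $j<k$. Integration gives
\[
 |(f-P)^{(j)}(t)|\le\eps|t|^{k-j}W_{2k}(t)\le C_k\eps W_k(t),\qquad 0\le j\le k .
\]
The even part of $P$ lies in $\cE$ and satisfies the same bounds.
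\end{proof}

Next we show that every small element of $\cE$ is a difference of small elements of $\cC$. Near the origin we use a quotient of compound Poisson characteristic functions, as is familiar from quasi-infinitely divisible laws \citep{LPS18}. Far from the origin we use characteristic functions which are so small there that they can be altered without losing positive definiteness.

\begin{lemma}\label{lem:split}
For every $k\in\N$ and $\eps>0$ there is an open neighborhood $V$ of $0$ in $\cE$ such that each $f\in V$ can be written as $f=\psi^+-\psi^-$ with $\psi^\pm\in\cC$ and $\|\psi^\pm\|_k<\eps$.
\end{lemma}
\begin{proof}
Write $\hat u(s):=\int\e^{isx}u(x)\,dx$. Fix even nonnegative Schwartz functions $b,\kappa,\zeta$ with the following properties:
\begin{itemize}
\item $b$ is positive definite, is supported in $[-2,2]$, and $b\ge1$ on $[-1,1]$;
\item $\hat\kappa$ is supported in $[-1,1]$, and $\kappa\ge1$ on $[-1,1]$;
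\item $\zeta$ has compact support and equals $1$ on $[-2,2]$.
\end{itemize}
For $b$ and $\hat\kappa$ one can take multiples of the convolution squares of even bump functions which are positive exactly on $(-1,1)$ and on $(-1/2,1/2)$, respectively.

Let $T\ge1$, $l:=2k+2$ and $f\in\cE$. Below, $C$ denotes constants which depend neither on $T$ nor on $f$. Put
\begin{align*}
 f_1(s)&:=\zeta(s)f(Ts), & f_2(s)&:=(1-\zeta(s))f(Ts),\\
 \gamma_0(s)&:=\exp\big(-s^2-f_2(s)^2\big), & \gamma_1(s)&:=\gamma_0(s)\,\e^{-f_2(s)} .
\end{align*}
Then $\gamma_j(s)=\e^{-s^2}H_j(f_2(s))$, where $H_j(x):=\e^{-x^2-jx}$ has bounded derivatives of all orders and $H_j(0)=1$. As $\omega(r)=o(r^2)$, every derivative of $f_2$ is bounded by $\e^{o(s^2)}$ at infinity. So $f_1,\gamma_0,\gamma_1$ are Schwartz functions, and
\[
 f_1=\hat\sigma,\qquad\gamma_0=\hat v_0,\qquad\gamma_1=\hat v_1
\]
for even real Schwartz functions $\sigma,v_0,v_1$.

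If $\|f\|_l\le1$, the derivatives of order at most $k+2$ of $H_j\circ f_2-1$ are bounded by $C_T\|f\|_lW_l(Ts)^{k+2}$. Hence there is $\delta_T>0$ such that, for $\|f\|_l<\delta_T$, the derivatives of order at most $k+2$ of $f_1$ and of $\gamma_j-\e^{-s^2}$ have $L^1$-norm at most $1$. For such $f$,
\begin{equation}\label{eq:decay}
 |\sigma(x)|+|v_0(x)|+|v_1(x)|\le C(1+|x|)^{-k-2}.
\end{equation}

Let $m(x):=\sup_{|y-x|\le1}(|v_0(y)|+|v_1(y)|)$. This function is even and decreases faster than any power, and $\kappa*m\ge|v_0|+|v_1|$. The Fourier transform $\beta$ of $\kappa*m$ is smooth, even, real and supported in $[-1,1]$. By \eqref{eq:decay}, its derivatives of order $0,\dots,k$ are bounded by a constant $K$ independent of $T$ and $f$. Define
\[
 F_j:=Kb+\beta+\gamma_j,\qquad j=0,1 .
\]
Both functions are positive definite, because $\kappa*m+v_j\ge0$. As $f_2$ vanishes on $[-2,2]$, while $b$ and $\beta$ vanish outside this interval,
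\[
 F_0=F\e^{-f_2^2},\qquad F_1=F_0\,\e^{-f_2},\qquad\text{where } F(s):=Kb(s)+\beta(s)+\e^{-s^2}\ge\e^{-s^2}.
\]

Let $\sigma_+$ and $\sigma_-$ be the positive and negative parts of $\sigma$, and set
\begin{gather*}
 \rho(s):=-\log\frac{F(s)}{F(0)}+\int(1-\cos sx)\,\sigma_+(x)\,dx,\\
 \psi^-(t):=\rho(t/T)+f_2(t/T)^2,\qquad \psi^+:=\psi^-+f .
\end{gather*}
Since $f_1(0)=0$, we have $f_1(s)=\int(\cos sx-1)\sigma(x)\,dx$. Therefore
\begin{align*}
 \e^{-\psi^-(Ts)}&=\frac{F_0(s)}{F_0(0)}\exp\Big(\int(\cos sx-1)\,\sigma_+(x)\,dx\Big),\\
 \e^{-\psi^+(Ts)}&=\frac{F_1(s)}{F_1(0)}\exp\Big(\int(\cos sx-1)\,\sigma_-(x)\,dx\Big),
\end{align*}
and both are characteristic functions.

It remains to estimate the norms. We have $F\ge\e^{-4}$ on $[-2,2]$ and $F(s)=\e^{-s^2}$ elsewhere. So all derivatives of $\rho$ are $O(1+s^2)$, and $\psi^\pm\in\cE$. By \eqref{eq:decay} and the bound on $\beta$, the derivatives of $\rho$ of order at most $k$ are bounded by $C(1+s^2)$. Together with $\rho(0)=0$, this gives $\|\rho(\cdot/T)\|_k\le C/T$. Since $f_2(t/T)=(1-\zeta(t/T))f(t)$, we conclude that
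\[
 \|\psi^\pm\|_k\le C/T+C\|f\|_l^2+\|f\|_l .
\]
Choose first $T$ large and then $\delta\le\delta_T$ small, so that the right-hand side is less than $\eps/2$ on $V:=\{\|f\|_l<\delta\}$. Finally, add $\eta(1-\cos t)$ with a small $\eta>0$ to both $\psi^+$ and $\psi^-$. By Cram\'er's theorem, the resulting functions lie in $\cC$.
\end{proof}

\subsection{Moving the Sources}

For $f\in\cE$ and a slope $c$, we write $f[c]$ for the function $(s,t)\mapsto f(s+ct)$. Let $I:=\N_0^2$ and $o:=(0,0)\in I$. The next lemma is where the density of the polynomials is used.

\begin{lemma}\label{lem:move}
Let $\psi\in\cE$ and $c\in(1,2)$, and let $Z$ be a countable dense subset of $(1,2)$ with $c\notin Z$. Let $V_i$, $i\in I$, be open neighborhoods of $0$ in $\cE$. Then there are a bijection $i\mapsto c_i$ from $I$ onto $Z$ and functions $f_i\in V_i$ such that
\begin{equation}\label{eq:move}
 \psi[c]=\psi[c_o]+\sum_{i\in I}f_i[c_i],
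\end{equation}
where the series converges absolutely at every point of $\R^2$.
\end{lemma}
\begin{proof}
We may shrink the $V_i$ so that $\sum_i\sup_{f\in V_i}\|f\|_1<\infty$, which takes care of absolute convergence. By Lemma~\ref{lem:dense}, there are polynomials in $\cE$ which converge to $\psi$ as fast as we wish. Taking differences, we find polynomials $P_m\in\cE$ with
\[
 \psi=\sum_{m\ge0}P_m,\qquad P_0-\psi\in V_o,\qquad P_m\in V_{(m,0)}\quad(m\ge1).
\]
Partition $Z$ into dense subsets $Z_{-1},Z_0,Z_1,\dots$ of $(1,2)$.

Fix $m\ge0$ and an integer $D_m\ge\max(1,\deg P_m)$. For distinct nodes $c_{(m,0)},\dots,c_{(m,D_m)}\in Z_m$, Lagrange interpolation of the polynomial $x\mapsto P_m(s+xt)$ gives
\[
 P_m[c]=\sum_{j=0}^{D_m}\lambda_{m,j}\,P_m[c_{(m,j)}],\qquad
 \lambda_{m,j}:=\prod_{h\ne j}\frac{c-c_{(m,h)}}{c_{(m,j)}-c_{(m,h)}} .
\]
If $c_{(m,0)}\to c$ while the other nodes stay fixed, then $\lambda_{m,0}\to1$ and $\lambda_{m,j}\to0$ for $j\ge1$. So we can choose the nodes such that
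\[
 f_o:=\lambda_{0,0}P_0-\psi\in V_o,\qquad
 f_{(m,j)}:=\lambda_{m,j}P_m\in V_{(m,j)}\quad\big(j\le D_m,\ (m,j)\ne o\big).
\]
For $j>D_m$ put $f_{(m,j)}:=0$. The set of these indices and the set of unused points of $Z$ are both countably infinite, and we match them arbitrarily. Summation over $m$ gives \eqref{eq:move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}]
We index the sources by the finite words $w$ over the alphabet $I$, including the empty word $\emptyset$. The length of $w$ is denoted by $|w|$. Let $w\mapsto n(w)\in\N$ be an enumeration of the words, and let $V_w$ be the neighborhood from Lemma~\ref{lem:split} for $k=n(w)$ and $\eps=2^{-n(w)}$.

Pick $c_\emptyset\in A$. Partition $B$ into dense sets $Z_w$ indexed by the words of even length, and $A\setminus\{c_\emptyset\}$ into dense sets $Z_w$ indexed by the words of odd length.

Start with $\psi_\emptyset^+(t)=\psi_\emptyset^-(t):=1-\cos t$. If $c_w$ and $\psi_w^\pm\in\cC$ have been defined, Lemma~\ref{lem:move} provides an enumeration $(c_{wi})_{i\in I}$ of $Z_w$ and functions $f_{wi}\in V_{wi}$ with
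\begin{equation}\label{eq:step}
 \psi_w^-[c_w]=\psi_w^-[c_{wo}]+\sum_{i\in I}f_{wi}[c_{wi}] .
\end{equation}
By Lemma~\ref{lem:split}, $f_{wi}=\psi_{wi}^+-\psi_{wi}^-$ with $\psi_{wi}^\pm\in\cC$ and $\|\psi_{wi}^\pm\|_{n(wi)}<2^{-n(wi)}$. This completes the recursion.

The map $w\mapsto c_w$ takes the words of even length bijectively onto $A$, and those of odd length bijectively onto $B$. Furthermore,
\begin{equation}\label{eq:summ}
 \sum_w\|\psi_w^\pm\|_k<\infty\qquad\text{for every }k .
\end{equation}

Define $\chi_w\in\cC$ by $\chi_w:=\psi_w^++\psi_v^-$ if $w=vo$ for some word $v$, and by $\chi_w:=\psi_w^+$ otherwise. Then \eqref{eq:step} reads
\[
 \psi_w^-[c_w]=\sum_{i\in I}(\chi_{wi}-\psi_{wi}^-)[c_{wi}] .
\]
Hence the functions $X_n:=\sum_{|w|=n}\chi_w[c_w]$ and $R_n:=\sum_{|w|=n}\psi_w^-[c_w]$ satisfy
\[
 X_0=R_0,\qquad X_{n+1}=R_n+R_{n+1}.
\]
By \eqref{eq:summ}, all series involved converge absolutely, and we obtain
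\begin{equation}\label{eq:final}
 \Psi:=\sum_{n\text{ even}}X_n=\sum_{n\ge0}R_n=\sum_{n\text{ odd}}X_n .
\end{equation}

Let $S_{c_w}$ be independent random variables with characteristic functions $\e^{-\chi_w}$. They are symmetric and non-normal, and their variances $\chi_w''(0)$ are summable by \eqref{eq:summ}. So both series in the theorem converge almost surely. By \eqref{eq:final}, both sums have the characteristic function $\e^{-\Psi}$.

By \eqref{eq:summ} again, $\Psi$ is infinitely differentiable, so that $Y$ has moments of all orders. Finally, $|s+ct|\le3|\xi|$ for $\xi=(s,t)$ and $c\in(1,2)$. Thus $\Psi(\xi)\le\sum_w\|\chi_w\|_3\,\e^{\omega(|\xi|)/3}$, which gives \eqref{eq:lower}.
\end{proof}

\begin{corollary}\label{cor:sharp}
Let $\omega$ be regular and $d\ge2$. Assertion (i) of Theorem~\ref{th:unique} holds for all $\R^d$-valued vectors which satisfy \eqref{eq:lower} for some $C$ if and only if $\int_1^\infty\omega(r)r^{-2}\,dr<\infty$.
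\end{corollary}
\begin{proof}
The bound \eqref{eq:lower} implies $\log^+M_Y(r)\le\omega(r)+O(\log r)$. So \eqref{eq:L} holds if the integral converges. If it diverges, embed the vector from Theorem~\ref{th:counter} in $\R^d$.
\end{proof}

\begin{example}
Let $\omega(r)=r/(\log r)^\tau$ for large $r$. Then \eqref{eq:lower} guarantees uniqueness of the non-normal directions for $\tau>1$, but not for $\tau\le1$.
\end{example}

\section{Relationship to Heyde's Theorem}\label{sec:heyde}

Let $U_1,U_2,\dots$ be independent. Suppose that
\[
 L_1=\sum_j\alpha_jU_j,\qquad L_2=\sum_j\beta_jU_j
\]
converge almost surely, and that the coefficients satisfy Heyde's condition
\begin{equation}\label{eq:heyde}
 \alpha_j\beta_j\ne0\quad\text{for all }j,\qquad
 \beta_i/\alpha_i\ne\pm\beta_j/\alpha_j\quad\text{for }i\ne j .
\end{equation}
The conditional distribution of $L_2$ given $L_1$ is symmetric if and only if
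\begin{equation}\label{eq:sym}
 (L_1,L_2)\eqd(L_1,-L_2).
\end{equation}
For finite forms, \cite{Hey70} proved that all $U_j$ are then normal.

\begin{corollary}
If \eqref{eq:heyde} and \eqref{eq:sym} hold and $(L_1,L_2)$ satisfies \eqref{eq:L}, then all $U_j$ are normal.
\end{corollary}
\begin{proof}
By \eqref{eq:sym}, the vector $(L_1,L_2)$ has one representation with the vectors $(\alpha_j,\beta_j)$ and one with the vectors $(\alpha_j,-\beta_j)$. By \eqref{eq:heyde}, they have no direction in common. Apply Theorem~\ref{th:unique}(i).
\end{proof}

In view of Ramachandran's extension of the Darmois--Skitovich theorem, one might hope that \eqref{eq:L} can be replaced by bounds on the coefficients. The following example shows that it cannot.

\begin{example}
Take $\omega$, $A$, $B$ and the variables $S_c$ from Theorem~\ref{th:counter}, and put
\[
 L_1:=\sum_{c\in A\cup B}S_c,\qquad L_2:=\sum_{c\in A}cS_c-\sum_{c\in B}cS_c .
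\]
All coefficients have modulus in $[1,2)$, and \eqref{eq:heyde} holds because $A$ and $B$ are disjoint. The characteristic function of $(L_1,L_2)$ is $\varphi_Y(s,t)\varphi_Y(s,-t)$, which is even in $t$. So \eqref{eq:sym} holds, although none of the summands is normal. Since $(L_1,L_2)$ satisfies \eqref{eq:lower} with the constant $2C$, the threshold of Corollary~\ref{cor:sharp} is sharp for Heyde's theorem, too.
\end{example}

\section{Conclusion}\label{sec:concl}

When two finite representations are compared, the logarithms of the characteristic functions of the sources differ near the origin by polynomials. For infinite representations, Step~3 of the proof of Theorem~\ref{th:unique} yields only limits of polynomials in a weighted norm, with a weight determined by $Y$. If the logarithmic integral of the weight converges, such limits are entire functions of exponential type zero, which is enough to identify the non-normal directions. For regular weights with a divergent integral, the polynomials are dense and uniqueness is lost.

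Our criterion is sharp as a condition on the size of $\varphi_Y$, but we do not claim that it is necessary for an individual vector. Our counterexamples use directions which are dense in an interval. We have not determined which sparser sets of directions admit uniqueness without any condition on $Y$. There is also a gap in terms of tails. By Proposition~\ref{prop:suff}, $\E\exp(|Y|^\beta)<\infty$ for some $\beta>1$ is sufficient, whereas the existence of all moments is not. The case of exponential tails is not decided by our results.

\end{document}
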